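\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,times,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\sph{\mathbb{S}^{d}}
\def\ld{{\lambda}}

\begin{document}
\title[]{POSITIVE DEFINITE FUNCTIONS ON ODD-DIMENSIONAL SPHERES: A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof that, for odd $d\ge 3$, a continuous isotropic positive definite function on $\RR^d$ supported in $[0,\pi]$ is positive definite, in the strict sense, on the unit sphere $\sph$. The ordinary Fourier series of the function exhibits it as a positive mixture of explicit trigonometric polynomials. An induction starting from the Dirichlet kernel shows that each of these is a positive combination of at most $d-1$ Gegenbauer polynomials. No Bessel functions, asymptotic formulas or Gegenbauer coefficient integrals are needed.
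\end{abstract}
\maketitle

\section{Introduction}
Let $(\Omega,\rho)$ be a metric space. A real function $g$ of the distance is \emph{isotropic positive semi-definite} on $\Omega$ if
\begin{equation}\label{Q}
Q(g):=\sum_{j,l=1}^N c_jc_l\,g\bigl(\rho(x_j,x_l)\bigr)\ge 0
\end{equation}
for all distinct points $x_1,\dots,x_N\in\Omega$ and all nonzero $\mathbf c\in\RR^N$. It is \emph{isotropic positive definite} if the inequality is always strict. Such functions serve as interpolation kernels and as covariance models. We consider $\RR^d$ with the Euclidean distance, and the unit sphere $\sph\subset\RR^{d+1}$ with $\rho(x,y)=\arccos(x\cdot y)$.

On $\RR^d$, Bochner's theorem decides positive semi-definiteness by the sign of the Fourier transform. On $\sph$, by Schoenberg's theorem \cite{S}, this role is played by the Gegenbauer coefficients
\begin{equation}\label{an}
a_n=\int_0^\pi g(t)\,C_n^\ld(\cos t)\sin^{2\ld}t\,dt,\qquad \ld=\frac{d-1}2 .
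\end{equation}
Conditions on the $a_n$ for strict inequality were found in \cite{XC} and \cite{CMS}.

It is natural to ask whether a function that is positive semi-definite on $\RR^d$ and supported in $[0,\pi]$ remains so on $\sph$. Gneiting \cite{Gn} proved this for $d=3$. General odd $d$ was treated by Nie and Ma \cite{NM} (one step of their argument is questioned in \cite{FG}), and by Lu and Ma \cite{LM}, who allow matrix-valued functions. The strict version is the main theorem of Feng and Ge \cite[Theorem 1.2]{FG}, and was also proved by Lu \cite{Lu}. In every even dimension there are counterexamples, due to Ge \cite{Ge} and to Huang and Zhang \cite{HZ}.

Our purpose is to give a simpler proof of the strict version, in the following form.

\begin{thm}\label{main}
Let $d\ge3$ be odd, and let $g\not\equiv0$ be a continuous function on $[0,\infty)$ that vanishes on $[\pi,\infty)$. If $g$ is isotropic positive semi-definite on $\RR^d$, then it is isotropic positive definite on $\sph$.
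\end{thm}

\begin{rem}
A positive definite function has $g(0)>0$, so Theorem \ref{main} contains \cite[Theorem 1.2]{FG}. By Askey's theorem \cite{As}, it applies to $(\theta-t)_+^\delta$ for $0<\theta\le\pi$ and $\delta\ge\frac{d+1}2$. This recovers the odd-dimensional case of the conjecture of Beatson, zu Castell and Xu \cite{BzX}, a case proved by Xu \cite{Xu}.
\end{rem}

\begin{rem}
The established route to the theorem is to determine the sign of the oscillatory integrals \eqref{an}, and then to invoke the convergence of the Gegenbauer series and a criterion for strictness. To find the sign, Feng and Ge iterate an angle-halving formula for Jacobi polynomials, estimate in three ranges using Bessel asymptotics in one of them, and remove a smoothness assumption by mollifying. Lu and Ma work with the Bessel representation of $g$, and with formulas expressing Jacobi coefficients as alternating sums of lower-dimensional ones.

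We go in the opposite direction and build $g$ from Gegenbauer polynomials with positive weights, so there is no cancellation to control. Apart from Fourier inversion, we quote only Bochner's theorem and the addition formula. In particular, we use neither Schoenberg's expansion theorem nor the criteria of \cite{XC,CMS}. The earlier ideas on which the proof draws are identified in Remark \ref{credit}.
\end{rem}

Section 2 contains the key expansion, Lemma \ref{key}, together with the two classical results that we quote. Theorem \ref{main} is proved in two steps in Section 3.

\section{Preliminaries and Lemmas}

Throughout, $\ld$ is a positive integer and $D=d/dt$. The Gegenbauer polynomial $C_n^\ld$ has degree exactly $n$, and $C_n^\ld(\cos t)$ is the coefficient of $z^n$ in $(1-ze^{it})^{-\ld}(1-ze^{-it})^{-\ld}$. That is,
\begin{equation}\label{geg}
C_n^\ld(\cos t)=\sum_{\substack{p+q=n\\ p,q\ge0}}A_p^\ld A_q^\ld\,e^{i(p-q)t},\qquad A_p^\ld:=\binom{p+\ld-1}{p}.
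\end{equation}
We set $C_n^\ld=0$ and $A_n^\ld=0$ for $n<0$.

\begin{prop}[Addition formula, {\cite[Section 1.2]{DX}}]\label{add}
Let $d=2\ld+1$, and let $\{Y_m\}$ be a real basis of the spherical harmonics of degree $n$ on $\sph$, orthonormal for the normalized surface measure. Then
$$C_n^\ld(x\cdot y)=\frac{\ld}{n+\ld}\sum_mY_m(x)Y_m(y),\qquad x,y\in\sph.$$
In particular, $C_n^\ld(\cos t)$ is isotropic positive semi-definite on $\sph$.
\end{prop}

The parameter $\ld$ can be raised in two ways.

\begin{lem}\label{raise}
For $n\ge0$,
\begin{align*}
\bigl(n^2+D^2\bigr)\,C_n^\ld(\cos t)&=4\ld^2\,C_{n-2}^{\ld+1}(\cos t),\\
\bigl((n+2\ld)^2+D^2\bigr)\,C_n^\ld(\cos t)&=4\ld^2\,C_{n}^{\ld+1}(\cos t).
\end{align*}
\end{lem}

\begin{proof}
The two operators multiply the $(p,q)$ term of \eqref{geg} by
$$(p+q)^2-(p-q)^2=4pq\qquad\text{and}\qquad (p+q+2\ld)^2-(p-q)^2=4(p+\ld)(q+\ld),$$
respectively. Now use $pA_p^\ld=\ld A_{p-1}^{\ld+1}$ and $(p+\ld)A_p^\ld=\ld A_p^{\ld+1}$.
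\end{proof}

Our building blocks are the Bochner--Riesz kernels of the circle,
$$K_r^\ld(t):=\sum_{k\in\ZZ,\ |k|<r}(r^2-k^2)^{\ld-1}e^{ikt},\qquad r>0.$$

\begin{lem}\label{key}
If $r>0$ is not an integer, then there are numbers $b_n^\ld(r)>0$ such that
\begin{equation}\label{exp}
K_r^\ld(t)=\sum_{\substack{n\ge0\\ n<r<n+2\ld}}b_n^\ld(r)\,C_n^\ld(\cos t).
\end{equation}
\end{lem}

\begin{proof}
We use induction on $\ld$. By \eqref{geg}, $C_n^1(\cos t)=e^{int}+e^{i(n-2)t}+\dots+e^{-int}$. Hence $K_r^1(t)=C_m^1(\cos t)+C_{m-1}^1(\cos t)$ with $m=\lfloor r\rfloor$, which is \eqref{exp} for $\ld=1$.

Assume \eqref{exp} and apply $r^2+D^2$ to both sides. The left-hand side becomes $K_r^{\ld+1}$. For each $n$ on the right-hand side we have $r^2=\alpha n^2+(1-\alpha)(n+2\ld)^2$ with some $\alpha\in(0,1)$, so Lemma \ref{raise} gives
\begin{equation}\label{convex}
(r^2+D^2)\,C_n^\ld(\cos t)=4\ld^2\Bigl[\alpha\,C_{n-2}^{\ld+1}(\cos t)+(1-\alpha)\,C_n^{\ld+1}(\cos t)\Bigr].
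\end{equation}
Both coefficients are positive. As $n$ runs through the nonnegative integers in $(r-2\ld,r)$, the nonnegative values of $n$ and $n-2$ are exactly the nonnegative integers in $(r-2\ld-2,r)$. This proves \eqref{exp} for $\ld+1$.
\end{proof}

Finally, we state Bochner's theorem for integrable functions; see \cite[Chapter 6]{W} and \cite[Chapter I]{SW}.

\begin{prop}\label{boch}
Let $f\in L^1(\RR^d)$ be continuous, and suppose that the kernel $f(x-y)$ is positive semi-definite. Then $\widehat f(\xi):=(2\pi)^{-d}\int_{\RR^d} f(x)e^{-ix\cdot\xi}\,dx$ is nonnegative and integrable, and $f(x)=\int_{\RR^d}\widehat f(\xi)e^{ix\cdot\xi}\,d\xi$ for all $x$.
\end{prop}

\section{Proof of Theorem \ref{main}}

Let $d=2\ld+1$ and $f(x)=g(|x|)$. Since $f$ is radial, $\widehat f(\xi)=h(|\xi|)$, where
$$h(r)=(2\pi)^{-d}\int_{|x|\le\pi}f(x)e^{-irx_1}\,dx .$$
By Proposition \ref{boch}, we have $h\ge0$, $h\not\equiv0$ and $\int_0^\infty h(r)r^{2\ld}\,dr<\infty$. The formula shows that $h$ is entire, so its zeros are isolated. Thus $h(r)>0$ for almost every $r>0$.

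\subsection{Step 1: Reduction to the kernels $K_r^\ld$}
Let $\omega$ be the surface area of the unit sphere in $\RR^{2\ld}$. We claim that
\begin{equation}\label{mix}
g(t)=\omega\int_0^\infty K_r^\ld(t)\,h(r)\,r\,dr,\qquad 0\le t\le\pi .
\end{equation}

In the inversion formula take $x=(t,0,\dots,0)$ and write $\xi=(u,\eta)\in\RR\times\RR^{2\ld}$. This gives $g(|t|)=\int_\RR H(u)e^{iut}\,du$ for $t\in\RR$, where, by polar coordinates in $\eta$,
\begin{equation}\label{H}
H(u):=\int_{\RR^{2\ld}}h\Bigl(\sqrt{u^2+|\eta|^2}\Bigr)\,d\eta
=\omega\int_{|u|}^\infty(r^2-u^2)^{\ld-1}h(r)\,r\,dr .
\end{equation}
The function $H$ is integrable because $\widehat f$ is, and it is continuous by dominated convergence with majorant $h(r)r^{2\ld-1}$. Fourier inversion on $\RR$ and the support condition therefore give
$$H(k)=\frac1{2\pi}\int_{-\pi}^{\pi}g(|t|)e^{-ikt}\,dt,\qquad k\in\ZZ.$$
So the $H(k)$ are the Fourier coefficients of the continuous $2\pi$-periodic function that equals $g(|t|)$ on $[-\pi,\pi]$. They are nonnegative, and by \eqref{H},
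$$\sum_{k\in\ZZ}H(k)\le\omega\int_0^\infty(2r+1)\,r^{2\ld-1}h(r)\,dr<\infty .$$
Hence $g(t)=\sum_kH(k)e^{ikt}$ for every $t\in[0,\pi]$. We insert \eqref{H} and interchange the sum and the integral, as the same bound permits. The result is \eqref{mix}.

\subsection{Step 2: Positivity}
Fix distinct points $x_1,\dots,x_N\in\sph$ and a nonzero $\mathbf c\in\RR^N$, and let $Q$ be the linear functional defined in \eqref{Q}. By Proposition \ref{add},
$$q_n:=Q(C_n^\ld\circ\cos)\ge0\qquad\text{for all } n\ge0 .$$
Since $x_j\cdot x_l\ne1$ for $j\ne l$, there is a real polynomial $P$ with $P(1)=1$ that vanishes at all these inner products. Then $Q(P\circ\cos)=|\mathbf c|^2>0$. As $P$ is a linear combination of the $C_n^\ld$, we must have $q_m>0$ for some $m$.

By Lemma \ref{key}, $Q(K_r^\ld)\ge0$ for every non-integer $r>0$, with strict inequality when $m<r<m+2\ld$. Since $h>0$ almost everywhere, \eqref{mix} yields
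$$Q(g)=\omega\int_0^\infty Q(K_r^\ld)\,h(r)\,r\,dr>0 .$$
This completes the proof of Theorem \ref{main}.\qed

\begin{rem}
The proof in \cite{FG} passes through the statement that every coefficient \eqref{an} is positive. We did not need this, but it follows at once from \eqref{mix}, \eqref{exp} and orthogonality:
$$a_n=\omega\int_0^\pi C_n^\ld(\cos t)^2\sin^{2\ld}t\,dt\ \cdot\int_n^{n+2\ld}b_n^\ld(r)\,h(r)\,r\,dr>0 .$$
\end{rem}

\begin{rem}\label{credit}
Several ingredients have earlier sources. Formula \eqref{H} is the spectral form of Matheron's turning bands relation \cite{Ma}. Reading the $H(k)$ as Fourier coefficients on the circle is the idea behind Gneiting's proof for $d=3$ \cite{Gn}. The fact that some $q_m$ is positive is essentially the sufficient condition of Xu and Cheney \cite{XC}. Lemma \ref{raise} also follows from the differential equation and the differentiation formulas in \cite[Section 4.7]{Sz}.

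The convex combination in \eqref{convex} is the device used to prove Marsden's identity for B-splines \cite[Chapter IX]{dB}. Indeed, up to the factor $4\ld^2$, it produces the de Boor--Cox recurrence for the $b_n^\ld$, in the variable $r^2$ and with knots $n^2,(n+2)^2,\dots,(n+2\ld)^2$. B-splines are dual to divided differences, so we regard \cite{LM}, with its alternating sums, as the closest earlier work in general odd dimension. What we have not met elsewhere is the proof of the theorem by means of \eqref{exp} and \eqref{mix}, although we have not checked the proofs in \cite{LM} and \cite{Lu} in full for overlap.
\end{rem}

\begin{thebibliography}{99}

\bibitem{As} R. Askey, \emph{Radial characteristic functions}, Technical Report 1262, Mathematics Research Center, University of Wisconsin--Madison, 1973.

\bibitem{BzX} R. K. Beatson, W. zu Castell and Y. Xu, \emph{A P\'olya criterion for (strict) positive definiteness on the sphere}, IMA J. Numer. Anal. 34 (2014), 550--568.

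\bibitem{dB} C. de Boor, \emph{A Practical Guide to Splines}, revised edition, Springer, 2001.

\bibitem{CMS} D. Chen, V. A. Menegatto and X. Sun, \emph{A necessary and sufficient condition for strictly positive definite functions on spheres}, Proc. Amer. Math. Soc. 131 (2003), 2733--2740.

\bibitem{DX} F. Dai and Y. Xu, \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}, Springer, 2013.

\bibitem{FG} H. Feng and Y. Ge, \emph{Isotropic positive definite functions on spheres}, arXiv:2604.11187.

\bibitem{Ge} Y. Ge, \emph{Isotropic positive definite functions on spheres: even-dimensional Gneiting's problem}, arXiv:2608.22173.

\bibitem{Gn} T. Gneiting, \emph{Strictly and non-strictly positive definite functions on spheres}, Bernoulli 19 (2013), 1327--1349.

\bibitem{HZ} W. Huang and H. Zhang, \emph{Exact-support counterexamples to Euclidean-to-spherical transfer of positive definiteness in even dimensions}, arXiv:2608.25639.

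\bibitem{Lu} T. Lu, \emph{Strictly positive definite functions on spheres}, J. Approx. Theory 306 (2025), 106120.

\bibitem{LM} T. Lu and C. Ma, \emph{Isotropic covariance matrix functions on compact two-point homogeneous spaces}, J. Theoret. Probab. 33 (2020), 1630--1656; arXiv:1905.07312.

\bibitem{Ma} G. Matheron, \emph{The intrinsic random functions and their applications}, Adv. Appl. Probab. 5 (1973), 439--468.

\bibitem{NM} Z. Nie and C. Ma, \emph{Isotropic positive definite functions on spheres generated from those in Euclidean spaces}, Proc. Amer. Math. Soc. 147 (2019), 3047--3056.

\bibitem{S} I. J. Schoenberg, \emph{Positive definite functions on spheres}, Duke Math. J. 9 (1942), 96--108.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th edition, American Mathematical Society, 1975.

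\bibitem{W} H. Wendland, \emph{Scattered Data Approximation}, Cambridge University Press, 2005.

\bibitem{Xu} Y. Xu, \emph{Positive definite functions on the unit sphere and integrals of Jacobi polynomials}, Proc. Amer. Math. Soc. 146 (2018), 2039--2048.

\bibitem{XC} Y. Xu and E. W. Cheney, \emph{Strictly positive definite functions on spheres}, Proc. Amer. Math. Soc. 116 (1992), 977--981.

\end{thebibliography}
\end{document}
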